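# Optimal bounds for Weyl pseudodifferential operators in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the norm on $L^2(\mathbb R^n)$ of $Op_h^{Weyl}(F)$ when $|F|\le M$ and each derivative in $x_j$ or $\xi_j$ costs a factor $\rho_j$ or $\delta_j$. With two derivatives in each variable, the norm is at most $M\prod_j(1+4h\rho_j\delta_j)^{1/2}$ for every $h>0$. This is optimal up to numerical constants, even if all derivatives are controlled. With one derivative in each variable, no such estimate holds. In that case, convergence of $\sum_j(h\rho_j\delta_j)^\sigma$ guarantees a bound independent of $n$ if $\sigma<2/3$, and does not if $\sigma>2/3$.

*Mathematics Subject Classification:* 35S05

## 1. Introduction.

The theorem of Calderón and Vaillancourt [C-V] bounds the norm on $L^2(\mathbb R^n)$ of the Weyl operator
$$(Op_h^{Weyl}(F)f)(x)=(2\pi h)^{-n}\int_{\mathbb R^{2n}}e^{\frac ih(x-y)\cdot\xi}F\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi \tag{1.1}$$
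by finitely many derivatives of $F$, with a constant depending on $n$. Our purpose is to find the true size of such bounds when $n$ is large.

Let $M$, $\rho_j$, $\delta_j$ ($1\le j\le n$) be positive, and set $\varepsilon_j=h\rho_j\delta_j$. For $1\le m\le\infty$, consider the following hypothesis.

**(H$_m$)** The derivatives $\partial_x^\alpha\partial_\xi^\beta F$ with all $\alpha_j,\beta_j\le m$ exist, are continuous, and satisfy
$$|\partial_x^\alpha\partial_\xi^\beta F|\le M\prod_j\rho_j^{\alpha_j}\delta_j^{\beta_j}.$$

Let $N_m(\varepsilon)$ be the supremum of $\|Op_h^{Weyl}(F)\|/M$ under (H$_m$). By scaling, it depends only on $\varepsilon=(\varepsilon_j)$. Amour, Jager and Nourrigat [A-J-N1] proved that
$$N_2(\varepsilon)\le\prod_j(1+81\pi\varepsilon_j)\qquad\text{if all }\varepsilon_j\le1. \tag{1.2}$$
In [A-J-N2] they removed the restriction, at the price of replacing $81\pi$ by $81\pi\max(1,\varepsilon_1,\dots,\varepsilon_n)$. That bound, which also underlies the coordinate-free estimates of [A-L-N], is the best we know of.

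In a fixed dimension, one derivative in each variable is enough for boundedness. This goes back to Cordes [C], Coifman and Meyer [C-M] and Hwang [HW]. For low-regularity criteria in the Weyl quantization, see Boulkhemair [B]. It is therefore natural to ask what the optimal form of (1.2) is, and whether it holds under (H$_1$).

Our first result uses only a small part of (H$_2$).

**(H$_\Delta$)** For every $E\subseteq\{1,\dots,n\}$, the distribution $\prod_{j\in E}(\rho_j^{-2}\partial_{x_j}^2+\delta_j^{-2}\partial_{\xi_j}^2)F$ has $L^\infty$ norm at most $2^{|E|}M$.

**Theorem 1.1.** *Under (H$_\Delta$), and in particular under (H$_2$), one has for every $h>0$*
$$\|Op_h^{Weyl}(F)\|\le M\prod_{j=1}^n\min\Big(1+\frac{26}{25}\varepsilon_j,\ \sqrt{1+4\varepsilon_j}\Big). \tag{1.3}$$

Additional derivatives cannot improve the form of this estimate.

**Theorem 1.2.** *There is an absolute constant $c>0$ such that, for all $n$ and $\varepsilon$,*
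$$N_\infty(\varepsilon)\ge\frac12\prod_{j=1}^n\sqrt{1+c\,\varepsilon_j}.$$

The second question has a negative answer, and a new exponent appears. Put $\varphi_\sigma(t)=\min(t^\sigma,t^{1/2})$.

**Theorem 1.3.** *Let $1/2\le\sigma<2/3<\sigma'$. There are positive constants $C=C(\sigma)$ and $c=c(\sigma')$ such that, for all $n$ and $\varepsilon$,*
$$c\prod_{j=1}^n\big(1+c\,\varphi_{\sigma'}(\varepsilon_j)\big)\le N_1(\varepsilon)\le\prod_{j=1}^n\big(1+C\varphi_\sigma(\varepsilon_j)\big). \tag{1.4}$$

We do not settle the endpoint $2/3$, nor the best numerical constants in (1.3).

*Example 1.4.* Let $(\varepsilon_j)$ be an infinite sequence. For $m\ge2$, the numbers $N_m(\varepsilon_1,\dots,\varepsilon_n)$ are bounded in $n$ if and only if $\sum\varepsilon_j<\infty$. For $\varepsilon_j=j^{-a}$, this means $a>1$. By contrast, $N_1$ is bounded for $a>3/2$ and unbounded for $a<3/2$.

The expansion into hybrid operators used below comes from [A-J-N1]. The upper bound in (1.4) adapts three ideas from other fields:

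- randomized telescoping sums, as in Rhee and Glynn [R-G];
- the reduction of correlations by conditioning, as in Raghavendra and Tan [R-T] and Brandão and Harrow [B-H];
- Herbst's argument (see [LE]).

The example behind the lower bound in (1.4) is inspired by two-body Bell inequalities and their violation by squeezed states ([T], [S]).

## 2. Hybrid quantizations.

The dilation $(x_j,\xi_j)\mapsto(\sqrt{h\delta_j/\rho_j}\,x_j,\sqrt{h\rho_j/\delta_j}\,\xi_j)$ and a unitary conjugation reduce everything to the case
$$h=1,\qquad M=1,\qquad\rho_j=\delta_j=\sqrt{\varepsilon_j}.$$
We write $Op=Op_1^{Weyl}$, $X=(x,\xi)$, $D=-i\partial_x$, and call an index $j$ a *site*. Identities between Weyl operators are understood as identities of forms on $\mathcal S$. Constants never depend on $n$ or $\varepsilon$.

A *resolution* is a measurable family of bounded operators $m(\zeta)\ge0$ with $\int m(\zeta)d\zeta=I$ weakly. We recall a standard example (see [F]). The Weyl quantization of a Gaussian density on $\mathbb R^2$, with independent coordinates of variances $v_1,v_2$, is nonnegative if $v_1v_2\ge1/4$. Its translates then form a resolution. For $v_1=v_2=1/2$, this resolution gives the anti-Wick quantization $Op(e^{\Delta/4}G)$. For $v_1=v_2>1/2$, its elements are injective, by Mehler's formula.

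The first lemma, proved in Section 3, concerns operators which are of Weyl type in some variables and are given by a resolution in the others.

**Lemma 2.1.** *Let $m$ be a resolution, and let $G(X,\zeta)$ be bounded and measurable. Let $H=\exp\sum_j(s_j\partial_{x_j}^2+t_j\partial_{\xi_j}^2)$, where $s_j,t_j>0$ and $u_j=4\sqrt{s_jt_j}\le1$. Then*
$$\Big\|\int Op(HG(\cdot,\zeta))\otimes m(\zeta)\,d\zeta\Big\|\le\prod_j\kappa(u_j)\ \sup_X\Big\|\int|G(X,\zeta)|^2m(\zeta)\,d\zeta\Big\|^{1/2}, \tag{2.1}$$
*where $\kappa(u)=u^{-1/2}(1-u^2/2)^{-1/4}$.*

The supremum in (2.1) is a translation-invariant seminorm of $G$. Convolving $G$ in $X$ with a measure $K$ therefore multiplies it by at most the total variation $\|K\|$. In particular, (2.1) holds for all $s_j,t_j>0$ if $\kappa(u_j)$ is replaced by $C(1+(s_jt_j)^{-1/4})$.

*End of the proof of Theorem 1.1.* With $\Delta_j=\partial_{x_j}^2+\partial_{\xi_j}^2$, the hypothesis reads $\|\prod_{j\in E}\Delta_jF\|_\infty\le\prod_{j\in E}2\varepsilon_j$. Choose $0<u_j\le1$, and expand the product over $j$ of the identities
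$$I=e^{u_j\Delta_j/4}-\frac14\int_0^{u_j}e^{v\Delta_j/4}\Delta_j\,dv.$$
Apply Lemma 2.1 to each term, putting into $m$ the sites which carry the anti-Wick factor $e^{\Delta_j/4}$. This bounds $\|Op(F)\|$ by the product of the numbers
$$\kappa(u_j)+\frac{\varepsilon_j}2\int_0^{u_j}\kappa(v)\,dv,$$
where the first term is replaced by $1$ if $u_j=1$.

By convexity in $v^2$, we have $\kappa(v)\le v^{-1/2}(1+v^2/5)$ on $(0,1]$. The choice $u_j=1$ thus gives the factor $1+\frac{26}{25}\varepsilon_j$, which is at most $\sqrt{1+4\varepsilon_j}$ if $\varepsilon_j\le3/2$. If $\varepsilon_j>3/2$, the choice $u_j=1/\varepsilon_j$ gives
$$\sqrt{\varepsilon_j}\Big(2+\frac6{25\varepsilon_j^2}\Big)\le\sqrt{1+4\varepsilon_j}.\qquad\square$$

Under (H$_1$), we replace the anti-Wick quantization by a closer approximation of $Op$. Fix $0<\gamma\le1/2$, on which constants may now depend. Call a site *small* if $\rho_j$ is below a sufficiently small threshold depending on $\gamma$. At a small site, let $L_j=2^{J_j}$ be the largest power of $2$ such that
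$$\rho_j\le L_j^{-3-2\gamma}. \tag{2.2}$$
In one variable, put $S_\ell=e^{\ell^2\partial^2/2}$. We omit $j$ when only one site is involved. The next lemma is proved in Section 4.

**Lemma 2.2.** *At each small site there is a real random variable $e$, with $\mathbb E|e|\le C/L$, such that the operators*
$$S'f=\mathbb E\,(S_{1/L}f)(\cdot+e),\qquad\Pi=S'\otimes S_L+S_L\otimes S'-S_L\otimes S_L$$
*have the following property. If all sites are small, there are a resolution $m(\zeta)$ and a bounded measurable family of finitely supported measures $T_\zeta$ on $\mathbb R^{2n}$ such that every $G$ satisfying (H$_1$) obeys*
$$Op(\Pi_1\cdots\Pi_nG)=\int(T_\zeta G)\,m(\zeta)\,d\zeta, \tag{2.3}$$
$$\Big\|\int|T_\zeta G|^2m(\zeta)\,d\zeta\Big\|^{1/2}\le\exp\Big(C\sum_jJ_j^3L_j^{-4}\Big). \tag{2.4}$$

*End of the proof of the upper bound in Theorem 1.3.* At one site, consider the operators $Ke^{s\partial_x^2+t\partial_\xi^2}\partial^\nu$, where $\nu\in\{0,1\}^2$ and $K$ is convolution by a measure. Give such an operator the *cost*
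$$\rho^{|\nu|}\|K\|\,(1+(st)^{-1/4}),$$
and add costs in sums and integrals. The cost of $S_\ell\otimes S_{\ell'}$ is at most $C(1+(\ell\ell')^{-1/2})$. We also have
$$I-S_\ell=-2\int_0^{\ell^2/4}(\partial e^{s\partial^2})\,e^{s\partial^2}\partial\,ds,\qquad\|\partial e^{s\partial^2}\|=(\pi s)^{-1/2}.$$
Hence replacing $S_\ell$ by $I-S_\ell$ multiplies the bound on the cost by $C\rho\ell$. The same holds for $S_{\ell'}$, and for both replacements together.

If the site is not small, set $\Pi=0$. Taking $\ell=\ell'=1/\rho$ shows that $I$ has cost at most $C(1+\rho)$. If the site is small, write
$$I-\Pi=(I-S')\otimes S_L+S_L\otimes(I-S')+(I-S_L)\otimes(I-S_L).$$
Here $I-S'=(I-S_{1/L})+KS_{1/L}\partial$ with $\|K\|\le\mathbb E|e|$. So $I-\Pi$ has cost at most $C(\rho/L+\rho^2L^2)\le CL^{-4}$.

Now expand
$$F=\sum_E\prod_{j\in E}(I-\Pi_j)\prod_{j\notin E}\Pi_j\,F.$$
Let $\partial^\nu$ involve only sites of $E$. For fixed $X_E$, the function $\partial^\nu F/\prod_j\rho_j^{|\nu_j|}$ satisfies (H$_1$) in the remaining variables. We may thus apply Lemma 2.2 outside $E$ and Lemma 2.1 on $E$. Summing over $E$ gives
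$$\|Op(F)\|\le\prod_{j\text{ small}}\Big(CL_j^{-4}+e^{CJ_j^3L_j^{-4}}\Big)\prod_{j\text{ not small}}C(1+\rho_j).$$
Since $L_j^{-4}\le C\varepsilon_j^{2/(3+2\gamma)}$, it suffices to choose $\gamma$ with $2/(3+2\gamma)>\sigma$. $\square$

The lower bounds rest on two constructions, given in Sections 5 and 6.

**Lemma 2.3.** *There is $c_0>0$ such that $N_\infty(\varepsilon)\ge c_0(\sum\varepsilon_j)^{1/2}$ whenever $\sum\varepsilon_j\ge1$.*

**Lemma 2.4.** *There is $c_1>0$ with the following property. For every $\tau>2/3$ and every sufficiently small $\epsilon>0$, there is $d\le\epsilon^{-\tau}$ such that $N_1(\epsilon,\dots,\epsilon)\ge1+c_1$ in dimension $d$.*

Note that $N_m\ge1$ and that $N_m$ is nondecreasing in each $\varepsilon_j$. Tensor products of symbols give $N_m(\varepsilon,\varepsilon')\ge N_m(\varepsilon)N_m(\varepsilon')$.

*End of the proof of Theorem 1.2.* Let $K=\max(1,3/c_0^2)$ and $c=1/(2K)$. By Lemma 2.3, a site with $\varepsilon_j\ge K$ contributes to $N_\infty^2$ a factor at least $3\varepsilon_j/K\ge1+c\varepsilon_j$. Divide the other sites into groups whose sums lie in $[K,2K]$, and one remaining group with sum less than $K$. A full group contributes at least $3\ge\prod(1+c\varepsilon_j)$. On the remaining group, $\prod\sqrt{1+c\varepsilon_j}\le2$. $\square$

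*End of the proof of the lower bound in Theorem 1.3.* Choose $2/3<\tau<\sigma'$ and a large integer $i_0$. For $i\ge i_0$, let $n_i$ be the number of sites with $2^{-i}\le\varepsilon_j<2^{1-i}$. By Lemma 2.4, these sites supply at least
$$\lfloor n_i2^{-i\tau}\rfloor\ge n_i2^{-i\sigma'}-2^{-i(\sigma'-\tau)}$$
factors $1+c_1$. The last term is summable in $i$, so (1.4) follows for the sites with $\varepsilon_j<2^{1-i_0}$. Theorem 1.2 takes care of the others. $\square$

## 3. Proof of Lemma 2.1.

We begin with one site. The function $\chi_t(u)=(4t/\pi)^{1/4}e^{-2tu^2}$ has $L^2$ norm $1$, and $\chi_t(u)\chi_t(v)=e^{-t(u-v)^2}\chi_t(\frac{u+v}2)^2$. Applying this to the kernel in (1.1) gives, for real $y$,
$$\chi_t(x-y)\,Op(G)\,\chi_t(x-y)=Op\big(\chi_t(x-y)^2e^{t\partial_\xi^2}G\big). \tag{3.1}$$
The Fourier transform gives the analogous identity for $\chi_t(D-\eta)$. Moreover,
$$\int\chi_t(x-y)^2\sqrt2\,e^{-4t(x'-y)^2}dy=e^{-2t(x-x')^2}. \tag{3.2}$$

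Put $s'=s/(1-8st)$. For $Y=(y,\eta)$, set
$$\Gamma_Y=\chi_{s'}(D-\eta)\chi_t(x-y),\qquad w_Y(X)=2\sqrt{s'/s}\;e^{-4t(x-y)^2-4s'(\xi-\eta)^2}.$$
Then $\int\Gamma_Y^*\Gamma_Y\,dY=I$ and $(2\pi)^{-1}\int w_Y^2\,dX=\kappa(4\sqrt{st})^2$. We claim that
$$Op(HG)=\int\Gamma_Y^*\,Op(w_YG)\,\Gamma_Y\,dY. \tag{3.3}$$
Integrate first in $\eta$, using the analogue of (3.1) and (3.2) on the diagonal. By (3.1), the right side of (3.3) then has the symbol
$$\sqrt{s'/s}\int\chi_t(x-y)^2\,e^{t\partial_\xi^2}e^{s'\partial_x^2}\big(\sqrt2\,e^{-4t(x-y)^2}G\big)\,dy.$$
By (3.2), the kernel of $e^{s'\partial_x^2}$ is multiplied here by $\sqrt{s'/s}\,e^{-2t(x-x')^2}$. It becomes the kernel of $e^{s\partial_x^2}$, because $1/(4s')+2t=1/(4s)$. This proves (3.3).

For $n$ sites, take tensor products. Let $A$ be the operator in (2.1), and let $K$ be the supremum on its right side. Bounding $Op(w_YG)$ by its Hilbert–Schmidt norm gives
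$$|\langle Af,g\rangle|\le\iint(2\pi)^{-n/2}\|w_YG(\cdot,\zeta)\|_{L^2}\,\|m(\zeta)^{1/2}\Gamma_Yf\|\,\|m(\zeta)^{1/2}\Gamma_Yg\|\,d\zeta\,dY.$$
By the Cauchy–Schwarz inequality, the square of the right side is at most
$$\|g\|^2\iint(2\pi)^{-n}w_Y(X)^2K^2\|\Gamma_Yf\|^2\,dX\,dY=K^2\|f\|^2\|g\|^2\prod_j\kappa(u_j)^2.\qquad\square$$

## 4. Proof of Lemma 2.2.

We first construct $m$ and $T$ at one site. The idea is to observe $X$ at the coarse scale $L$, and only rarely to observe one of its coordinates more precisely.

Let $g_*$ and $g_k$ ($-J\le k<J$) be independent centred Gaussian variables, of variances $4^{-J}$ and $3\cdot4^k$. The *digit* $x_{[k]}$ is the point nearest to $-g_k$ among the multiples of $L^{-2}$ of modulus at most $L^\gamma2^k$. Given $x$, set
$$y=x+g_*+\sum_kg_k,\qquad x^{(k)}=y+\sum_{i\ge k}x_{[i]},\qquad e=\sum_k(g_k+x_{[k]}).$$
Then $y-x$ has variance $L^2$, $x^{(J)}=y$, and $x^{(-J)}=x+g_*+e$. The variable $e$ is independent of $g_*$, and the Gaussian tail bound gives $\mathbb E|e|\le CJL^{-2}\le C/L$. With independent copies, define $\xi_{[k]}$, $\eta$, $\xi^{(k)}$ from $\xi$, and put $Y=(y,\eta)$.

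For integers $a,b\in[-J,J]$, the *window* $(a,b)$ consists of the digits $x_{[k]}$ with $k\ge a$ and $\xi_{[k]}$ with $k\ge b$. It is *admissible* if $a+b\ge0$. For a value $\omega$ of the digits in an admissible window, let $m(Y,\omega)$ be the Weyl operator whose symbol at $X$ is the joint density of $(Y,\omega)$.

Conditionally on the Gaussian variables which define these digits, $Y-X$ is Gaussian with variances $4^a,4^b$. Hence $m(Y,\omega)\ge0$. The sum $m(Y)=\sum_\omega m(Y,\omega)$ is injective and does not depend on the window. Therefore
$$m(Y,\omega)=m(Y)^{1/2}P_Y(\omega)\,m(Y)^{1/2}$$
for unique bounded operators $P_Y(\omega)\ge0$, whose sum is $I$. By uniqueness, they are *consistent*: summing over the digits outside a smaller window gives the operators of that window.

We next define a random *request* $r$. For $-J\le k<J$, the requests $(x,k)$ and $(\xi,k)$ have the windows $(k,J)$ and $(J,k)$ respectively. Each has probability and weight
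$$p_r=4^kL^{-2},\qquad\lambda_r=2^{-k}L^{-1}\le1.$$
These probabilities add up to less than $2/3$. The rest goes to the empty request, which has window $(J,J)$ and weight $0$. Put
$$\theta=\sum_rp_r\lambda_r^2=4JL^{-4}.$$

An *answer* $z=(r,\omega)$ is a request together with values of the digits in its window. For $r=(x,k)$, set
$$D_zf=\frac{f(x^{(k)},\eta)-f(x^{(k+1)},\eta)}{p_r\lambda_r},\qquad T_zf=f(Y)+\lambda_rD_zf.$$
Use the symmetric definition for $(\xi,k)$, and $D_z=0$ for the empty request. The sums over $k$ telescope, so the expectation of $T_zf$ given $X$ is $\Pi f(X)$.

Taking tensor products, we obtain (2.3), with $\zeta=(Y,z)$ and $m(\zeta)=\bigotimes_jp_{r_j}m(Y_j,\omega_j)$. From now on $Y$ is fixed, and $P(z)=\bigotimes_jP_j(z_j)$ with $P_j(z_j)=p_{r_j}P_{Y_j}(\omega_j)$. Since $\int m(Y)dY=I$, the estimate (2.4) will follow from
$$\sum_z|T_zG|^2P(z)\le\exp\Big(C\sum_jJ_j^3L_j^{-4}\Big). \tag{4.1}$$

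Let $z^j$ be $z$ with its $j$-th entry replaced by the empty answer. Call a real function $U$ *regular* if
$$|U(z)-U(z^j)|\le\lambda_{r_j}\qquad\text{for all }z\text{ and }j.$$
If $\Omega$ assigns a value to every digit at every site, let $\mathbb E_\Omega$ denote the expectation when independent requests are answered by reading $\Omega$. The inequality (4.1) is an immediate consequence of the next three propositions.

**Proposition 4.1.** *If $G$ satisfies (H$_1$), there is a regular $U$ such that $|T_zG|\le e^{U(z)}$ for all $z$, and $\mathbb E_\Omega U\le C\sum_j\theta_j$ for all $\Omega$.*

*Proof.* Let $A(z)$ be the maximum of $|(\Lambda_1\otimes\dots\otimes\Lambda_n)G|$, where each $\Lambda_j$ is either $T_{z_j}$ or any one of the functionals $D_w$ at the site $j$. Since $T_{z_j}-T_\emptyset=\lambda_{r_j}D_{z_j}$, each of $A(z)$, $A(z^j)$ is at most $1+\lambda_{r_j}$ times the other. Thus $U=\log(A+\sum\theta_j)$ is regular, and $|T_zG|\le e^{U(z)}$.

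Let $q=13/\gamma$. At one site, consider a function $f$ with values in an $L^q$ space, such that $\|\partial^\nu f\|\le\rho^{|\nu|}$ for $\nu\in\{0,1\}^2$. By (2.2), $\|D_zf\|\le L^{-\gamma}$. Moreover,
$$f_0:=\mathbb E_\Omega T_zf=f(x^{(-J)},\eta)+f(y,\xi^{(-J)})-f(y,\eta)$$
differs from $f(x^{(-J)},\xi^{(-J)})$ by at most $\rho^2L^{2+2\gamma}\le\theta$. So $\|f_0\|\le1+\theta$. The variable $f_1=T_zf-f_0$ is centred, with $\|f_1\|\le2$ and $\mathbb E_\Omega\|f_1\|^2\le4\theta$. We integrate the pointwise inequality
$$|f_0+f_1|^q\le|f_0|^q+q|f_0|^{q-2}{\rm Re}(\bar f_0f_1)+C_q\big(|f_0|^{q-2}|f_1|^2+|f_1|^q\big)$$
and use Hölder's inequality. This gives $\mathbb E_\Omega\|T_zf\|^q\le1+C\theta$.

Apply this at the sites in succession, to a symbol and to its derivatives at the later sites, taking for $L^q$ the space over the earlier requests. For fixed answers $w_j$ ($j\in E$), we get
$$\mathbb E_\Omega\Big|\prod_{j\in E}D_{w_j}\prod_{j\notin E}T_{z_j}\,G\Big|^q\le\prod_{j\in E}L_j^{-13}\prod_{j\notin E}(1+C\theta_j).$$
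A functional $D_w$ is determined by a request and by two points of a grid with at most $L^4$ elements. There are thus at most $L^9$ of them at a site. Bounding the maximum by a sum gives $\mathbb E_\Omega A^q\le\prod_j(1+C\theta_j+L_j^{-4})$, and Jensen's inequality concludes. $\square$

**Proposition 4.2.** *If $U$ is regular, then*
$$\sum_zU(z)P(z)\le\max_\Omega\mathbb E_\Omega U+C\sum_jJ_j^3L_j^{-4}.$$

*Proof.* Fix a unit vector $\psi$. For each choice of admissible windows, the numbers $\langle\bigotimes_jP_{Y_j}(\omega_j)\psi,\psi\rangle$ define a law of the corresponding digits, which we call the *true law*. These laws are consistent, but they need not come from one law of all the digits. We shall construct a random array $\Omega$ which imitates them.

*The windows.* Draw independent requests $r_j(t)$, for $t=1,2,\dots$. At each site, an *open window* $(a_t,b_t)$ starts from $(J,J)$. The request $(x,k)$ replaces $a$ by $\min(a,\max(k,-b))$, and $(\xi,k)$ acts symmetrically on $b$. The open window remains admissible, and depends only on the requests at its own site.

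Let $\mathcal R_t$ be the record of the requests up to time $t$ and of the open digits, the latter having their true law. Let $\mathcal R_t^j$ be this record without the site $j$. The digits $W_b$ of the window $(-b,b)$ at the site $j$ have a true joint law with $\mathcal R_t^j$.

*The lost digits.* At time $t$, call $x_{[k]}$ *lost* if $k<-b_t$, and $\xi_{[k]}$ lost if $k<-a_t$. Suppose that at time $t$, at the site $j$, the second index drops from $b$ to $b'$. The block $B=(x_{[k]})_{-b\le k<-b'}$ is then newly lost, and we attach to it the following permanent rule:

> Draw $B$ from its true conditional law given $\mathcal R_{t-1}^j$ and the other digits of $W_b$.

These other digits are the $x_{[k]}$ with $k\ge-b'$, and $\xi$-digits which were already open at time $t-1$. On conditioning events of probability zero, the rule is chosen arbitrarily. Lost $\xi$-digits are treated symmetrically.

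Let $r'$ be a fresh family of requests. Its *answer at time $t$* is defined as follows. The required digits which are not lost are taken with their true law. This is possible because, together with the open digits, they form the windows which $r'$ would open at time $t+1$. The lost digits are then drawn by their rules, from the coarsest block to the finest.

Let $\mathcal U_t$ be the expectation of $U$ at this answer. Then $\mathcal U_0=\sum_zU(z)\langle P(z)\psi,\psi\rangle$. With probability tending to $1$ as $t\to\infty$, all sites satisfy $a_t+b_t=0$. In that case every digit is open or lost, so a complete array $\Omega$ can be drawn before $r'$ is known. Hence
$$\limsup_{t\to\infty}\mathcal U_t\le\max_\Omega\mathbb E_\Omega U. \tag{4.2}$$

*One step.* Fix $j$. With ${\rm Ent}$ denoting Shannon entropy, put
$$I_t=\sum_{b=-J}^J\big[{\rm Ent}(W_b\mid\mathcal R_{t-1}^j)-{\rm Ent}(W_b\mid\mathcal R_t^j)\big].$$
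Each term is nonnegative. Each $W_b$ has $2J$ digits, with at most $L^4$ values each. Therefore
$$\sum_tI_t\le CJ^3. \tag{4.3}$$

We pass from $\mathcal U_{t-1}$ to $\mathcal U_t$ by switching the sites, one at a time, from the rules of time $t-1$ to those of time $t$. These rules use the record of digits only up to time $t-1$. By consistency, the digits opened by $r(t)$ need not be drawn unless $r'$ asks for them.

Consider the switch at the site $j$, and condition on $r_j(1),\dots,r_j(t)$ and $r_j'$. Up to exchanging $x$ and $\xi$, nothing changes unless $b$ has just dropped to some $b'$ and $r_j'=(x,k)$ with $k<-b'$. In that case, let $\mathcal R'$ be the record obtained from $\mathcal R_{t-1}^j$ by using $r'$ in place of $r(t)$. The pair $(W_b,\mathcal R')$ has the same law as $(W_b,\mathcal R_t^j)$.

Before the switch, the answer is a function of $(W_b,\mathcal R')$ and of variables independent of this pair. These variables are the $r_i(t)$ with $i\ne j$ and the randomness used by the rules. Indeed, a site already switched needs only fewer true digits than before. After the switch, the answer is the same function, with $B$ redrawn by its rule.

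The relative entropy of the original law of $(W_b,\mathcal R')$ with respect to the modified one is the conditional mutual information
$$I\big(B;\mathcal R'\mid\mathcal R_{t-1}^j,\ W_b\setminus B\big),$$
which is at most $I_t$ by the chain rule. By Pinsker's inequality, the two laws are at $\ell^1$ distance at most $\sqrt{2I_t}$. No digit of $B$ is open, so the answers at the other sites do not involve $B$, and $U(z^j)$ is unaffected. By regularity, the expectation of $U$ changes by at most $\lambda_{r'_j}\sqrt{2I_t}$.

*Summation.* Averaging over $r_j'$ produces the factor $\sum_{k<-b'}2^kL^{-3}\le2^{-b'}L^{-3}$. Let $\pi_t(b')$ be the probability that $b_{t-1}>b_t=b'$. This event occurs for at most one $t$, and requires a request $(\xi,k)$ with $k\le b'$. Thus
$$\sum_t\pi_t(b')\le1,\qquad\pi_t(b')\le2\cdot4^{b'}L^{-2}.$$
By (4.3) and the Cauchy–Schwarz inequality, the site $j$ contributes to $\sum_t|\mathcal U_t-\mathcal U_{t-1}|$ at most
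$$CL^{-3}\sum_{b'}2^{-b'}\sum_t\pi_t(b')\sqrt{I_t}\le CL^{-3}\sum_{b'}2^{-b'}\,(2^{b'}L^{-1})\,J^{3/2}\le CJ^{5/2}L^{-4}.$$
Summing over $j$ and using (4.2) proves the proposition. $\square$

**Proposition 4.3.** *If $U$ is regular and $\sum_zU(z)P(z)\le\Lambda$, then*
$$\sum_ze^{2U(z)}P(z)\le\exp\Big(2\Lambda+C\sum_j\theta_j\Big).$$

*Proof.* Define isometries $V_jf=(P_j(z_j)^{1/2}f)_{z_j}$, and put $V=\bigotimes V_j$ and $Q_j=V_jV_j^*$. Functions of $z$ act by multiplication on the target space, and $V^*UV\le\Lambda$. Write $\lambda_j$ for the function $\lambda_{r_j}$. Since $V_j^*\lambda_j^2V_j=\theta_jI$, we have $\|\lambda_j\Phi\|=\sqrt{\theta_j}\,\|\Phi\|$ on the range of $Q_j$.

Fix a unit vector $\psi$ and $s\in[0,1]$, and put $\Psi=e^{sU}V\psi/\|e^{sU}V\psi\|$. Write $U(z)=U(z^j)+u_j(z)$, so that $|u_j|\le\lambda_j\le1$. The vector $e^{-su_j}\Psi$ lies in the range of $Q_j$, and has norm less than $3$. It follows that
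$$\|(I-Q_j)\Psi\|+\|\lambda_j\Psi\|+\|\lambda_jQ_j\Psi\|\le C\sqrt{\theta_j}. \tag{4.4}$$

Choose a unit vector $\phi_j$ in the range of $V_j$. On operators of the $j$-th factor, consider the unital completely positive map
$$\mathcal E_j(B)=Q_jBQ_j+\langle B\phi_j,\phi_j\rangle(I-Q_j).$$
Since $\mathcal E_j(B)=\mathcal E_j(Q_jBQ_j)$, we have $\mathcal E_1\cdots\mathcal E_nU\le\Lambda$. The map $\mathcal E_j$ fixes operators which act trivially on the $j$-th factor, so
$$U-\mathcal E_1\cdots\mathcal E_nU=\sum_j(B_j-\mathcal E_jB_j),\qquad B_j=\mathcal E_1\cdots\mathcal E_{j-1}u_j.$$
The self-adjoint operator $B_j$ is diagonal in $z_j$, with blocks of norm at most $\lambda_{r_j}$. Consequently
$$|\langle(B_j-\mathcal E_jB_j)\Psi,\Psi\rangle|\le\|(I-Q_j)\Psi\|\big(\|\lambda_j\Psi\|+\|\lambda_jQ_j\Psi\|+\|(I-Q_j)\Psi\|\big),$$
which is at most $C\theta_j$ by (4.4). We conclude that
$$\frac d{ds}\log\|e^{sU}V\psi\|=\langle U\Psi,\Psi\rangle\le\Lambda+C\sum_j\theta_j.$$
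Integration over $[0,1]$ proves the proposition, and with it Lemma 2.2. $\square$

## 5. Proof of Lemma 2.3.

Let $R=(\sum\varepsilon_j)^{1/2}\ge1$ and $\chi(k)=(1-|k|/R)_+$. The Fejér kernel $a(x)=\int\chi(k)e^{ikx}dk$ is nonnegative, has integral $2\pi$, and is at least $R/2$ on $I=[-1/R,1/R]$. In dimension one, set
$$G(x,\xi)=\iint\chi(k)\chi(l)e^{i(kx+l\xi-kl/2)}dk\,dl=\int\chi(k)e^{ikx}a(\xi-k/2)\,dk.$$
Then $|G|\le4\pi$, and Bernstein's inequality gives $|\partial_x^\alpha\partial_\xi^\beta G|\le4\pi R^{\alpha+\beta}$.

Since $Op(e^{i(kx+l\xi)})=e^{ikl/2}e^{ikx}e^{ilD}$, we have $Op(G)=a(x)a(D)$. Testing between $\mathbf 1_I$ and its inverse Fourier transform gives
$$\|Op(G)\|\ge\frac R{2\sqrt{2\pi}}\iint_{I^2}a(x)a(\xi)\cos(x\xi)\,dx\,d\xi\ge cR.$$
The vector $v=(\rho_j/R)_j$ has length $1$, and $F(x,\xi)=G(v\cdot x,v\cdot\xi)/4\pi$ satisfies (H$_\infty$). After a rotation of $\mathbb R^n$, $Op(F)$ is the tensor product of $Op(G)/4\pi$ with the identity. $\square$

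## 6. Proof of Lemma 2.4.

Let $k=8000$, let $p>k$ be prime, and put $d=kp$. The $d$ vectors
$$\big(p^{-1/2}e^{2\pi i(au^2+bu)/p}\big)_{u\in\mathbb Z/p},\qquad1\le a\le k,\quad b\in\mathbb Z/p,$$
form $k$ orthonormal bases of $\mathbb C^p$. Denote them by $v_1,\dots,v_d$, and regard them as vectors of $\mathbb R^{2p}$. Their Gram matrix is $I+O$, where $O_{jj}=0$ and $\|O\|\le k$. The evaluation of Gauss sums gives $|O_{jl}|\le\sqrt{k/d}$.

We first modify the quadratic form of $O$ so as to make all its mixed derivatives small. For $S\subseteq\{1,\dots,d\}$, write $\partial^S=\prod_{j\in S}\partial_{t_j}$.

**Lemma 6.1.** *For every integer $N\ge1$ there is a real polynomial $q$, affine in each variable, such that on $[-4,4]^d$*
$$|q(t)-d^{-1}\langle Ot,t\rangle|\le C_Nd^{-1/4},\qquad|\partial^Sq|\le\big(C_Nd^{-3/4+1/(4N)}\big)^{|S|}\quad(S\ne\emptyset).$$

*Proof.* It is enough to find a smooth function with these properties. Indeed, its multi-affine interpolant at the vertices inherits them, because $\langle Ot,t\rangle$ is multi-affine and finite differences are averages of derivatives.

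In this proof, constants depend on $N$. Let $\chi(y)=1-(1-\frac{\sin y}y)^N$. Bernstein's inequality gives $|\chi^{(m)}|\le C^{m+1}$ for all $m$. For $0\le m\le N-1$, we also have
$$|(1-\chi)^{(m)}(y)|\le C\min(1,y^2),\qquad|y\chi^{(m)}(y)|\le C. \tag{6.1}$$
Set
$$y=d^{-1/4}Ot,\qquad u_j=t_j\chi(y_j),\qquad q=d^{-1}\langle Ou,u\rangle.$$
Since $\sum y_j^2\le C\sqrt d$, both $\|u-t\|_1$ and $\|u-t\|_2^2$ are at most $C\sqrt d$. This gives the first estimate.

Put $\lambda=d^{-3/4}$, so that $|\partial_ly_j|\le C\lambda$. We have $\partial^Tu=f^T+g^T$, where
$$f_j^T=t_j\chi^{(|T|)}(y_j)\prod_{l\in T}\partial_ly_j,\qquad g_j^T=\mathbf 1_{j\in T}\,\chi^{(|T|-1)}(y_j)\prod_{l\in T\setminus\{j\}}\partial_ly_j.$$
Hence $\|f^T\|_2\le C\sqrt d\,(C\lambda)^{|T|}$ and $\|g^T\|_1\le\lambda^{-1}(C\lambda)^{|T|}$. By Leibniz's formula,
$$\partial^Sq=d^{-1}\sum_{T\sqcup T'=S}\langle O(f^{T'}+g^{T'}),f^T+g^T\rangle.$$
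The terms with two factors $f$ are at most $(C\lambda)^{|S|}$. So are those with two factors $g$, because $d^{-3/2}=\lambda^2$.

A mixed term $d^{-1}\langle Of^{T'},g^T\rangle$ is at most $d^{1/4}(C\lambda)^{|S|}$, which suffices when $|S|>N$. Suppose that $|S|\le N$ and $T\ne\emptyset$.

- If $T'\ne\emptyset$, then (6.1) gives $\|f^{T'}\|_1\le C\sqrt d\,\lambda^{|T'|}$. Hence $\|Of^{T'}\|_\infty\le C\lambda^{|T'|}$.
- If $T'=\emptyset$, then $|(Ou)_j|\le d^{1/4}|y_j|+C$, and we use the second inequality in (6.1).

In both cases, the mixed term is at most $Cd^{-3/4}\lambda^{|S|-1}=C\lambda^{|S|}$. $\square$

*End of the proof of Lemma 2.4.* The operators $A=\cos(\sqrt\pi\,x)$ and $B=\cos(\sqrt\pi\,D)$ anticommute, so $(A\pm B)^2=A^2+B^2\le2$. The unitary operators $e^{2i\sqrt\pi x}$ and $e^{2i\sqrt\pi D}$ commute. Their joint spectrum is the whole torus, by conjugation with phase-space translations. Hence $\|B-A\|=\sqrt2$. The translation by $(\sqrt\pi,\sqrt\pi)$ changes $B-A$ into its opposite, so there is a unit vector $\phi$ with
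$$\langle(B-A)\phi,\phi\rangle\ge1.4.$$

In dimension $d$, put $R_j=A_j+B_j$ and $Z=\sum_jR_jv_j$. The $2p$ components of $Z$ commute. For $w\in\mathbb R^{2p}$, define
$$\Gamma_w=(800\pi)^{-p/2}e^{-|Z-w|^2/1600}.$$
Gaussian integration gives, for every bounded operator $K$,
$$\int\Gamma_wK\Gamma_w\,dw=\mathbb E\big(e^{ig\cdot Z}Ke^{-ig\cdot Z}\big),\qquad\int\Gamma_w|Z-w|^2\Gamma_w\,dw=800p=\frac d{10},$$
where $g$ is a centred Gaussian vector with covariance $I/1600$.

For $K=B_j-A_j$, only the term $(g\cdot v_j)R_j$ of $g\cdot Z$ matters. The first integral then differs from $K$ by at most $\mathbb E|g\cdot v_j|\,\|[R_j,K]\|\le4/40$. Consider the operator
$$\frac2d\sum_j(B_j-A_j-1)-\frac1d|Z-w|^2. \tag{6.2}$$
Its quadratic form at $\Gamma_w\phi^{\otimes d}$, integrated in $w$, is at least $2(1.3-1)-0.1=1/2$. So, for some $w$, its spectrum reaches $1/2$ or more.

The joint spectrum of $Z$ lies in the convex set $\{\sum r_jv_j:r\in[-2,2]^d\}$. Replacing $w$ by its nearest point in this set can only increase (6.2). We may thus assume that $w=\sum r_jv_j$ with $|r_j|\le2$.

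Now set $a_j=\cos(\sqrt\pi\,x_j)$, $b_j=\cos(\sqrt\pi\,\xi_j)$, $t_j=a_j+b_j-r_j$, and
$$\ell_j=-2(1+a_j)(1-b_j)-t_j^2,\qquad\Phi=\frac1d\sum_j\ell_j-q(t).$$
By Lemma 6.1, $\Phi$ differs by at most $C_Nd^{-1/4}$ from the nonpositive function
$$-\frac2d\sum_j(1+a_j)(1-b_j)-\frac1d\Big|\sum_jt_jv_j\Big|^2.$$
For large $d$, it follows that $-C_1\le\Phi\le1/8$, with $C_1=16k+9$.

The products $a_jb_j$ cancel in $\ell_j$, which is therefore a function of $x_j$ plus a function of $\xi_j$. Since $A_jB_j+B_jA_j=0$, we find
$$Op(\ell_j)=2(B_j-A_j-1)-(R_j-r_j)^2.$$
Since $q$ is multi-affine, $Op(q(t))=q(R_1-r_1,\dots,R_d-r_d)$. By the spectral theorem for the commuting $R_j$, the operator $Op(\Phi)$ differs from (6.2) by at most $C_Nd^{-1/4}$ in norm. For large $d$, its spectrum reaches $1/4$ or more.

The symbol $F=(\Phi+C_1)/(C_1+1/8)$ therefore satisfies $0\le F\le1$ and $\|Op(F)\|\ge1+c_1$, with an absolute constant $c_1>0$.

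It remains to bound its derivatives. We have $\partial_{x_j}\partial_{\xi_j}F=0$, and the first derivatives of $d^{-1}\ell_j$ are at most $C/d$. By Lemma 6.1 and the chain rule, $F$ satisfies (H$_1$) with
$$\varepsilon_j=C_N'\,d^{-3/2+1/(2N)}.$$
Given $\tau>2/3$, choose $N$ with $\tau(3/2-1/(2N))>1$. By Bertrand's postulate, choose $p$ with $\epsilon^{-\tau}/3\le d\le\epsilon^{-\tau}$. Then $\varepsilon_j\le\epsilon$ for small $\epsilon$, which proves Lemma 2.4. $\square$

## References.

[A-J-N1] L. Amour, L. Jager, J. Nourrigat, *On bounded pseudodifferential operators in a high-dimensional setting*, arXiv:1303.1972.

[A-J-N2] L. Amour, L. Jager, J. Nourrigat, *On bounded pseudodifferential operators in Wiener spaces*, arXiv:1412.1577.

[A-L-N] L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in Wiener spaces and in QED*, arXiv:1610.06379.

[B] A. Boulkhemair, *$L^2$ estimates for Weyl quantization*, J. Funct. Anal. **165** (1999), 173–204.

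[B-H] F. G. S. L. Brandão, A. W. Harrow, *Product-state approximations to quantum ground states*, arXiv:1310.0017.

[C-V] A. P. Calderón, R. Vaillancourt, *A class of bounded pseudo-differential operators*, Proc. Nat. Acad. Sci. U.S.A. **69** (1972), 1185–1187.

[C-M] R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque **57**, 1978.

[C] H. O. Cordes, *On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators*, J. Funct. Anal. **18** (1975), 115–131.

[F] G. B. Folland, *Harmonic analysis in phase space*, Princeton University Press, 1989.

[HW] I. L. Hwang, *The $L^2$-boundedness of pseudodifferential operators*, Trans. Amer. Math. Soc. **302** (1987), 55–76.

[LE] M. Ledoux, *The concentration of measure phenomenon*, Amer. Math. Soc., 2001.

[R-T] P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, Proceedings of SODA 2012.

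[R-G] C.-H. Rhee, P. W. Glynn, *Unbiased estimation with square root convergence for SDE models*, Oper. Res. **63** (2015), 1026–1043.

[S] R. Schmied et al., *Bell correlations in a Bose–Einstein condensate*, Science **352** (2016), 441–444.

[T] J. Tura, R. Augusiak, A. B. Sainz, T. Vértesi, M. Lewenstein, A. Acín, *Detecting non-locality in multipartite quantum systems with two-body correlation functions*, arXiv:1306.6860.
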